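\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\textup{Sd}}
\newcommand{\Lk}{\textup{Lk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Giant components and Betti numbers of random subcomplexes\\ in barycentric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salepci and Welschinger proved that the normalized expected Betti numbers of a random codimension $k$ subcomplex, in the iterated barycentric subdivisions of a finite $n$-dimensional complex, have universal limits. They asked whether these limits come entirely from the small components. We prove that the convergence holds almost surely and that the answer is negative. If $n\geq4$, $k\leq n-2$ and $1\leq p\leq\min(n-k,n-2)$, a single component carries a positive fraction of the $p$-th Betti number, for every value in $(0,1)$ of the parameter of the model. No other triple $(n,k,p)$ has this property. We also prove that the answer changes with the parameter for surfaces in dimension three, and for curves in all but finitely many dimensions.
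\end{abstract}

\section{Introduction}
\subsection{Limit Betti numbers}
Consider a finite simplicial complex $K$ of dimension $n>0$, its $d$-th barycentric subdivision $\Sd^d(K)$, and integers $1\leq k\leq n$ and $0\leq p\leq n-k$. A cochain $\epsilon\in C^{k-1}(\Sd^d(K);\Z/2\Z)$ defines a subcomplex $V_\epsilon$ of $\Sd^{d+1}(K)$, the union of the closed blocks dual to the $k$-simplices on which the coboundary $\delta\epsilon$ is non-zero. Under the measure $\mu_\nu$, the values of $\epsilon$ are independent and vanish with probability $\nu$. This model is due to Salepci and Welschinger \cite{SW2}. Their Theorem~1.1 in \cite{SW} states that
$$e_{p,\nu}(n,k)=\lim_{d\to+\infty}\frac{\E\, b_p(V_\epsilon)}{f_n(K)(n+1)!^d}$$
exists and is independent of $K$. Here $b_p$ is the Betti number modulo two and $f_n(K)$ is the number of $n$-simplices. We first remove the expectation.

\begin{thm}\label{Thm_LLN}
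For all $K,k,p,\nu$ and every $\alpha>0$, there is $c>0$ such that for $d$ large enough,
$$\mu_\nu\Big\{\Big|\frac{b_p(V_\epsilon)}{f_n(K)(n+1)!^d}-e_{p,\nu}(n,k)\Big|>\alpha\Big\}\leq\exp\big(-c(n+1)!^d\big).$$
In particular, the convergence is almost sure under any coupling of the different values of $d$.
\end{thm}

The speed $(n+1)!^d$ is optimal for $\nu\in(0,1)$ and small $\alpha$, as the event $\epsilon=0$ shows (compare \cite{YSA} for random geometric complexes).

Our main results concern the origin of the limit. For the standard simplex $K=\Delta_n$, let $\tilde b_p(V_\epsilon)$ be the $p$-th Betti number of the union of the components of $V_\epsilon$ which avoid $\partial\Delta_n$. By Theorems~1.2 and 1.3 of \cite{SW}, $\E\,\tilde b_p(V_\epsilon)/(n+1)!^d$ increases to a limit $\tilde e_{p,\nu}(n,k)\leq e_{p,\nu}(n,k)$. Equality is proved there for $p=0$ and for $n=2$, and the general case is left as a question.

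We say that \emph{there is a giant component} for $(n,k,p,\nu)$ if there exists $c>0$ such that, for every finite $n$-dimensional $K$, the probability that some connected component $C$ of $V_\epsilon$ satisfies $b_p(C)\geq c(n+1)!^d$ tends to one as $d\to+\infty$.

\begin{thm}\label{Thm_Main}
Let $1\leq k\leq n$ and $0\leq p\leq n-k$. The following are equivalent.
\begin{enumerate}
\item $n\geq4$, $k\leq n-2$ and $1\leq p\leq n-2$.
\item There is a giant component for every $\nu\in(0,1)$.
\item $e_{p,\nu}(n,k)>\tilde e_{p,\nu}(n,k)$ for every $\nu\in(0,1)$.
\end{enumerate}
\end{thm}

In this range there is thus no subcritical phase, however sparse the cochain. The next result deals with all the other triples $(n,k,p)$.

\begin{thm}\label{Thm_Rest}
\begin{enumerate}
\item If $p=0$ or $p=n-1$, then $e_{p,\nu}(n,k)=\tilde e_{p,\nu}(n,k)$ for every $\nu$.
\item If $(n,k)=(3,1)$ or $k=n-1\geq2$, then $e_{1,\nu}(n,k)=\tilde e_{1,\nu}(n,k)$ for $\nu$ close to $1$, and also for $\nu$ close to $0$ when $k$ is odd.
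\item For $p=1$, there is a giant component and $e_{1,\nu}(n,k)>\tilde e_{1,\nu}(n,k)$ in each of the following cases:
\begin{enumerate}
\item $(n,k)=(3,1)$ and $\nu$ is close to $1/2$;
\item $k=n-1$ is even and $\nu$ is close to $0$;
\item $k=n-1$, $n$ is large enough and $\nu$ is close to $1/2$.
\end{enumerate}
\end{enumerate}
\end{thm}

In particular, for the uniform measure $\mu_{1/2}$ and $k\leq n-2$, the two limits differ exactly when $1\leq p\leq n-2$. We do not locate the transitions in Theorem~\ref{Thm_Rest}. For curves, we leave the case $\nu=1/2$ open in finitely many dimensions, and in the even ones among these we know no $\nu$ for which the limits differ.

\subsection{Percolation}
The question of \cite{SW} was related there to percolation, see \S~2.3 of that paper. It has a counterpart for nodal sets of Gaussian fields, where giant components are expected to contribute to the Betti numbers in dimensions at least three. We refer to Wigman \cite{Wi} for this prediction, made by Sarnak from simulations of Barnett and Jin, and to \cite{DRRV} for the existence of unbounded nodal components. The closest percolation result we know on our complexes is due to Lougee and Steinhurst \cite{LS}, who obtain a phase transition for bond percolation on $\Sd^d(\Delta_2)$.

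The absence of a subcritical phase comes from the faces of codimension two. The number of $n$-simplices around such a face doubles at each subdivision, so that every local configuration eventually occurs next to it. This suffices when $k\leq n-3$. When $k=n-2$, we also need the following planar result.

\begin{thm}\label{Thm_Planar}
Colour the vertices of $\Sd^h(\Delta_2)$ black or white independently with probability $1/2$. There is $c_0>0$ such that, for infinitely many $h$, two given corners of $\Delta_2$ are joined by a black path with probability at least $c_0$.
\end{thm}

This is in the spirit of Benjamini's conjecture \cite{Be} that transient planar triangulations of bounded degree percolate at $1/2$. Does the giant component of Theorem~\ref{Thm_Main} account for the whole difference $e_{p,\nu}-\tilde e_{p,\nu}$? We prove only that it accounts for a positive part.

\tableofcontents

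\section{Asymptotic behavior of the Betti numbers}\label{Sect_Asymp}
Coefficients and linking numbers are taken modulo two. When $\epsilon$ is defined on $\Sd^d(K)$, the simplices of $\Sd^d(K)$ are called \emph{fine} and those of $\Sd^{d-h}(K)$ are called \emph{cells of height $h$}. If $\Sigma$ is a cell, the simplices of $\Sd^j(\Sigma)$ have \emph{depth $j$} in $\Sigma$. A fine simplex is \emph{active} if $\delta\epsilon$ does not vanish identically on it. Then $V_\epsilon$ is the full subcomplex spanned by the barycenters $\hat\sigma$ of the active simplices $\sigma$, and its intersection with a cell depends only on the restriction of $\epsilon$ to that cell.

We use two elementary properties of barycentric subdivisions.
\begin{enumerate}
\item[(S1)] The $j$-simplices of $\Sd^h(\Delta_j)$ have equal volumes and, in any norm, diameter at most $(j/(j+1))^h$ times that of $\Delta_j$.
\item[(S2)] If $\tau\in L$ and $\tau'\in\Sd^h(\tau)$ have the same dimension, then $\Lk(\tau',\Sd^h(L))\cong\Sd^h(\Lk(\tau,L))$. A vertex $w$ of $\Lk(\tau,L)$ corresponds to the vertex $w'$ such that $\tau'*w'\subset\tau*w$.
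\end{enumerate}

When $k=1$, we regard $\epsilon$ as a colouring of the vertices, and a \emph{cluster} is a maximal connected set of vertices of one colour. Let $U_i$ be the union of the closed blocks dual to the vertices of colour $i$, so that $V_\epsilon=U_0\cap U_1$. If $K=\Delta_n$ and both colours occur, the Mayer--Vietoris sequence gives
\begin{equation}\label{Eqn_MV}
\tilde H_*(V_\epsilon)\cong\tilde H_*(U_0)\oplus\tilde H_*(U_1).
\end{equation}

Finally, recall that for a product measure, increasing events are positively correlated (Harris inequality), while the probability that they occur on disjoint sets of variables is at most the product of their probabilities (BK inequality), see Chapter~2 of \cite{Gr}.

\subsection{Proof of Theorem~\ref{Thm_LLN}}
\begin{proof}
Fix $h$ and let $\epsilon'$ be obtained by setting $\epsilon$ to zero on the $(n-1)$-skeleton of $\Sd^{d-h}(K)$. Then $V_{\epsilon'}$ avoids this skeleton, so that $b_p(V_{\epsilon'})$ is a sum of $f_n(K)(n+1)!^{d-h}$ independent variables, bounded in terms of $n$ and $h$. The complexes $V_\epsilon$ and $V_{\epsilon'}$ differ only inside the fine simplices which meet the skeleton. Adding or removing a simplex changes $b_p$ by at most one, so that by (S1),
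$$|b_p(V_\epsilon)-b_p(V_{\epsilon'})|\leq\alpha_hf_n(K)(n+1)!^d+O(n!^d),\qquad\mbox{where }\lim_{h\to+\infty}\alpha_h=0.$$
The same bound holds for the expectations. We choose $h$ with $\alpha_h<\alpha/4$ and conclude by Hoeffding's inequality for $b_p(V_{\epsilon'})$ and Theorem~1.1 of \cite{SW}. The last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Galleries}
A \emph{gallery} is a sequence of top-dimensional simplices in which consecutive terms share a facet. The following renormalization is modelled on that of fractal percolation \cite{CCD}.

\begin{lem}\label{Lem_Gallery}
For every $j\geq2$ there is a constant $\Gamma_j$, with $\log\Gamma_j=O(j^2\log^2j)$, having the following property. Let the $j$-simplices of $\Sd^t(\Delta_j)$ be randomly declared good or bad, each being bad with probability at most $\eta$. Assume that for $t'\leq t-2$, the families of states inside two disjoint $j$-simplices of $\Sd^{t'}(\Delta_j)$ are independent. Then:
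\begin{enumerate}
\item Two given $j$-simplices are joined by a gallery of good simplices with probability at least $1-\Gamma_j\eta$.
\item If $\Gamma_j\eta\leq1$, then with probability tending to one as $t\to+\infty$, at least half of the $j$-simplices belong to one gallery-connected family of good simplices.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s\geq2$ be minimal with $3(j+1)(j/(j+1))^s\leq1/3$, and set $N=(j+1)!^s$ and $\Gamma_j=2N^3$. We may assume that $\Gamma_j\eta\leq1$.

For a $j$-simplex $\beta$ of $\Sd^s(\Delta_j)$, let $c_l$ be the minimum of the barycentric coordinate $\lambda_l$ over the simplices which meet $\beta$. By (S1), $B=\bigcap_l\{\lambda_l\geq c_l\}$ is homothetic to $\Delta_j$ with ratio at most $1/3$. Let $M_\beta$ be the family of $j$-simplices of $\Sd^s(\Delta_j)$ not contained in $B$. Its members are disjoint from $\beta$ and cover more than half of each facet of $\Delta_j$. The open set $\mathring\Delta_j\setminus B$ is connected, because the non-empty convex sets $\mathring\Delta_j\cap\{\lambda_l<c_l\}$ meet pairwise when $j\geq2$. Generic paths in this set show that $M_\beta$ is gallery-connected.

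Call the $j$-simplices of $\Sd^{t-is}(\Delta_j)$ \emph{boxes of rank $i$}. A box of positive rank has $N$ children, and we regard all boxes of maximal rank as siblings. A box of rank one is good if all its children are good. A box of higher rank is good if any two of its bad children intersect. The largest probability $\pi_i$ that a box of rank $i$ is bad satisfies $\pi_1\leq N\eta$ and, by induction, $\pi_{i+1}\leq N^2\pi_i^2\leq\pi_i/2$ for $i\geq1$. Thus $\sum_{i\geq0}\pi_i\leq3N\eta$.

In a good box, select all the children if none is bad, and otherwise select the family $M_\beta$ for some bad child $\beta$. Selected children are good. Define the \emph{core} of a good box as the box itself in rank zero, and as the union of the cores of its selected children otherwise. Two good boxes with a common facet have selected children with a common facet, since both selections cover more than half of it. By induction, cores are gallery-connected, and the cores of two good boxes with a common facet are adjacent.

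Call a box of rank zero \emph{safe} if every box containing it is good, together with all its siblings. All safe boxes are then joined by good galleries, and a given box is unsafe with probability at most $3N^2\eta$. This proves the first part.

The proportion of unsafe boxes is at most $N\sum_iX_i$, where $X_i$ is the proportion of bad boxes of rank $i$. For fixed $i$, the variance of $X_i$ tends to zero as $t\to+\infty$, since by (S1) the proportion of dependent pairs does. As $\pi_i$ decays geometrically, $\sum_i(X_i-\E X_i)$ tends to zero in $L^1$. The second part follows, because $3N^2\eta<1/2$.
\end{proof}

\subsection{A criterion for giant components}
\begin{lem}\label{Lem_Strict}
If there is a giant component, then $e_{p,\nu}(n,k)>\tilde e_{p,\nu}(n,k)$.
\end{lem}

\begin{proof}
Take $K=\Delta_n$ and fix $h$. For large $d$, a component $C$ with $b_p(C)\geq c(n+1)!^d$ does not fit in a cell of height $h$. Hence $b_p(V_\epsilon)\geq b_p(C)+\sum_\Sigma\tilde b_p(V_\epsilon\cap\Sigma)$, where $\Sigma$ runs over the $n$-cells of height $h$. Taking expectations and letting $d$, then $h$, tend to infinity, we get $e_{p,\nu}\geq c+\tilde e_{p,\nu}$.
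\end{proof}

\begin{prop}\label{Prop_Crit}
Let $\mathcal G$ be a set of cochains on $\Sd^a(\Delta_n)$, invariant under the symmetries of $\Delta_n$, with $\mu_\nu(\mathcal G)>1-1/\Gamma_n$. Call an $n$-cell of height $a$ good if the restriction of $\epsilon$ to it belongs to $\mathcal G$. Assume that, whenever $\Sd^d(\Delta_n)$ has a gallery-connected family of $M$ good cells, some component $C$ of $V_\epsilon$ has $b_p(C)\geq M$. Then there is a giant component for all parameters close to $\nu$.
\end{prop}

\begin{proof}
The hypothesis is open in $\nu$. For $K=\Delta_n$, the second part of Lemma~\ref{Lem_Gallery} gives the result. In general, apply this case to an $n$-simplex $\sigma$ of $K$, and let $C'$ be the component of $V_\epsilon$ containing the resulting component $C$ of $V_\epsilon\cap\sigma$. By Mayer--Vietoris, $b_p(C')\geq b_p(C'\cap\sigma)-b_p(C'\cap\partial\sigma)\geq b_p(C)-O(n!^d)$.
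\end{proof}

\section{Percolation in the subdivided triangle}
In this section, $\Sd^h(\Delta_2)$ is coloured as in Theorem~\ref{Thm_Planar}. We use two forms of planar duality in a two-coloured triangulated disc. If its boundary is divided into four sides, exactly one of a black left-right crossing and a white top-bottom crossing exists. If it is divided into three sides, exactly one cluster meets all three, see \cite{HMS}.

\subsection{Crossings}
For $s<h$, a \emph{quad of depth $s$} is the union of the two triangles of $\Sd(\theta)$ containing a given corner of a triangle $\theta$ of depth $s$. These quads form a quadrangulation of $\Delta_2$. Each has a diagonal symmetry, and two quads with a common side are mirror images across it.

\begin{lem}\label{Lem_RSW}
Let $q_1,\ldots,q_r$ be quads of depth $s$, consecutive ones sharing a side. There is an increasing event of probability at least $64^{-r}$, depending only on the colours in these quads, on which each $q_i$ has black crossings in both directions, and those of $q_i$ and $q_{i+1}$ are joined by a black path in $q_i\cup q_{i+1}$.
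\end{lem}

\begin{proof}
This is Smirnov's proof of the Russo--Seymour--Welsh estimate, see \cite{We}. By duality and symmetry, a quad is crossed in a given direction with probability $1/2$. Let $q'$ be adjacent to $q$ on its right, and let $E$ be the event that a black path of $q\cup q'$ joins the left side of $q$ to the top or right side of $q'$.

Condition on the lowest black left-right crossing $\gamma$ of $q$ and let $\gamma'$ be its mirror image. The vertices above $\gamma\cup\gamma'$ remain unconditioned. By duality, the black ones join $\gamma$ to the top or right side of $q'$, or the white ones join $\gamma'$ to the top or left side of $q$. These two events are equally likely, so that $\PP(E)\geq1/4$.

The event $E$ and its mirror image together give a lengthwise crossing of $q\cup q'$, which thus has probability at least $1/16$ by the Harris inequality. The same inequality applied to all the quads and all consecutive pairs gives the result.
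\end{proof}

\subsection{Sectors}
Fix a corner $A$ of $\Delta_2$. A \emph{sector} of height $i$ is a two-dimensional cell $S$ of height $i$ containing $A$. Its \emph{walls} are its two edges at $A$, its \emph{top} is the third edge, and its \emph{bottom} is the link of $A$ in $\Sd^i(S)$. It contains a row of $2^{i-j}$ sectors of height $j$, of which non-consecutive ones meet only at $A$.

For $i\geq1$, removing the open star of $A$ from $\Sd^i(S)$ leaves a disc $S^\circ$. We divide its boundary into three sides, namely the bottom and the two arcs from its ends to the midpoint of the top. The \emph{winner} of $S$ is the cluster of $S^\circ$ which meets all three. It is black with probability $1/2$.

Choose nested sectors $S_h\supset\dots\supset S_0$, with $S_i$ of height $i$, uniformly at random and independently of the colours. For $j\geq1$, let $Q_j$ be the union of the four triangles of $\Sd(S_j)$ which avoid $A$. It is connected and contains the tops of $S_j$ and $S_{j-1}$. Set $X_j=Q_j\cup\dots\cup Q_{j+64}$. We say that $X_j$ is \emph{pivotal} in $S_i$ if it is joined in $S_i^\circ$ to each of the three sides by a path whose colour is opposite to that of the winner.

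The next lemma uses circuits and orthogonality as in Garban's appendix to \cite{SS}, an idea related to \cite{AKN}.

\begin{lem}\label{Lem_Piv}
There is an absolute constant $c_1$ such that $\PP(X_j\mbox{ is pivotal in }S_i)\leq c_12^{(j-i)/2}$ whenever $1\leq j\leq i-70$.
\end{lem}

\begin{proof}
Given $S_i$, there are $2^{i-j}$ equally likely positions $X$ of $X_j$. Let $\Phi_X$ be the union of $S_{j+65}$ and its two neighbouring sectors in $S_i$. We discard the boundedly many positions for which a neighbour is missing. Then $X$ lies in the interior of $\Phi_X$, and the pairs $(\Phi_X,X)$ have finitely many shapes.

Hence $X$ is surrounded by a closed sequence of boundedly many quads, of bounded depth in $\Phi_X$, which avoid $X$ and $\partial\Phi_X$. If $j$ exceeds an absolute constant, these quads are subcomplexes. Lemma~\ref{Lem_RSW} then gives an increasing event $N_X$ on which a black circuit separates $X$ from $\partial\Phi_X$, and in particular from $A$. For the other values of $j$, let $N_X$ be the event that $X$ is entirely black. In both cases $\PP(N_X)\geq c$ for an absolute constant $c>0$. Moreover, on $N_X$, black paths from $X$ to the three sides belong to one cluster. (A path to the bottom extends by one edge to $A$, so that it meets the circuit.)

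Let $Y$ be the increasing event that the winner of $S_i$ is black. By the Harris inequality and Strassen's theorem \cite{St}, there is a coupling of $\PP$ and $\PP(\,\cdot\,|N_X)$ in which every black vertex of the first colouring is black in the second. If $X$ is pivotal with a white winner in the first colouring, the second one belongs to $Y$. Therefore
$$\textup{Cov}(1_Y,1_{N_X})=\PP(N_X)\big(\PP(Y|N_X)-\PP(Y)\big)\geq\frac c2\,\PP(X\mbox{ is pivotal}).$$
The positions split into boundedly many classes in which the sets $\Phi_X$ meet only at $A$, so that the events $N_X$ are independent. Bessel's inequality in each class shows that $\sum_X\PP(X\mbox{ is pivotal})^2$ is bounded. The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_Planar}}
Fix $R\geq70$ with $c_1\sum_{r\geq R}2^{-r/2}\leq1/16$. A sector $S$ of height $i$ is \emph{low} if $i>R$ and every cluster of $S^\circ$ which meets the bottom stays in the union of the sectors of height $i-R$.

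\begin{prop}\label{Prop_Low}
The probability that a sector of height $i$ is low does not tend to one as $i\to+\infty$.
\end{prop}

\begin{proof}
Assume the contrary, take $h=2N$, and let $W_i$ be the winner of $S_i$. If $S_i$ is low, $W_i$ joins the two walls, so that it meets $Q_1\cup\dots\cup Q_i$. Let then $z_i$ be the largest $j$ such that $W_i$ meets $Q_j$. We have $z_i\leq i-R+1$. For $i'\geq i$, the connected set $W_i\cup Q_{z_i}\cup\dots\cup Q_{i'}$ joins the bottom of $S_{i'}$ to its top. Thus,
\begin{equation}\label{Eqn_Column}
\mbox{every wall-to-wall path of $S_{i'}^\circ$ meets $W_i$ or some $Q_j$ with $j\geq z_i$.}
\end{equation}
If $S_{i'}$ is low as well, we apply this to a path of $W_{i'}$. As $W_{i'}$ contains $W_i$ when it meets it, we get $z_{i'}\geq z_i$.

Among the four sectors of height $i$ in $S_{i+2}$, the first and third have independent winners, and so do the second and fourth. In each pair, with probability at least $1/2$, one of the two winners differs in colour from $W_{i+2}$. Hence $W_i$ and $W_{i+2}$ differ in colour with probability at least $1/4$. The expected number of non-low sectors among the $S_i$ is $o(N)$. We can therefore extract even indices $i_1<\dots<i_M$ of low sectors whose winners alternate in colour, with $\E M\geq N/4-o(N)$. The numbers $x_u=i_u+z_{i_u}$ increase and lie in $[0,4N]$, so that at most $N/8$ indices $u$ satisfy $x_{u+1}-x_{u-1}>64$.

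Consider any other $u$ with $1<u<M$, and write $(i^-,i,i^+)=(i_{u-1},i_u,i_{u+1})$ and $j=z_{i^-}$. Since $i^+-R<i$, a wall-to-wall path of $W_{i^+}$ stays in the row of sectors of height $i$. It thus contains a wall-to-wall path $\gamma$ of $S_i^\circ$. This path avoids $W_{i^-}$, since otherwise their union would meet the three sides of $S_i^\circ$ and have the wrong colour. By (\ref{Eqn_Column}) and $z_{i^+}\leq j+64$, it meets $X_j$. The cluster $W_{i^-}$ has the same colour and joins $X_j$ to the bottom. So $X_j$ is pivotal in $S_i$, and $j\leq i-R$.

The expected number of pivotal pairs $(i,j)$ with $i$ even and $j\leq i-R$ is thus at least $N/8-o(N)$. By Lemma~\ref{Lem_Piv} it is at most $N/16$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Planar}.]
By Proposition~\ref{Prop_Low} and the symmetry of colours, there is $c>0$ such that for infinitely many $h$, with probability at least $c$, a black path starting at $A$ leaves the closed star of $A$ in $\Sd^R(\Delta_2)$. The same holds at a second corner $B$. Apply Lemma~\ref{Lem_RSW} to a fixed sequence of quads of depth $R$ which runs through the row of quads containing $A$, and later through the row of quads containing $B$. We get a connected black set which crosses each of the two stars from wall to wall, and therefore meets both paths. The Harris inequality concludes.
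\end{proof}

\section{Giant components}
In \S\S~\ref{Sect_Codim} and \ref{Sect_High}, we assume that $n\geq4$, $k\leq n-2$, $1\leq p\leq\min(n-k,n-2)$ and $0<\nu<1$.

\subsection{Cells of codimension two}\label{Sect_Codim}
Let $\Sigma$ be an $n$-cell. A component of $V_\epsilon\cap\Sigma$ is \emph{linked} if it carries a $p$-cycle $z$ having linking number one with an $(n-p-1)$-cycle $Z$ of $\mathring\Sigma\setminus V_\epsilon$. As $Z$ bounds in $\mathring\Sigma$, such pairs taken in distinct cells of equal height in $\Delta_n$ have the identity as linking matrix. The corresponding cycles $z$ are thus independent in $H_p(V_\epsilon)$.

\begin{prop}\label{Prop_Ext}
There is $m_0$ such that the following holds for $m\geq m_0$. Let $F$ be an $(n-2)$-face of $\Delta_n$ and let $\kappa,\kappa'$ be active $k$-simplices of a cochain on $\Sd^m(F)$. This cochain has an extension $\epsilon$ to $\Sd^m(\Delta_n)$ for which $\hat\kappa$ and $\hat\kappa'$ lie in one component of $V_\epsilon$, and an extension for which the component of $\hat\kappa$ is linked.
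\end{prop}

\begin{proof}
For $m$ large, the interior of $\Sd^{m-3}(\Delta_n)$ contains disjoint subcomplexes $Z$ and $Z'$ which are spheres of dimensions $n-p-1$ and $p$ with linking number one. The set $Y=F\cup Z\cup Z'$ has dimension $n-2$. For $j\geq m-2$, it is a full subcomplex of $\Sd^j(\Delta_n)$, and each $n$-simplex has at least two vertices outside $Y$. Call an $(n-1)$-simplex \emph{free} if it has at least two vertices outside $Y$, that is, no facet in $Y$. We first check that
\begin{equation}\label{Eqn_Free}
\mbox{for $j\geq m-1$, the $n$-simplices of $\Sd^j(\Delta_n)$ are joined by galleries crossing only free facets.}
\end{equation}
Indeed, a non-free facet of $[\hat\sigma_0,\ldots,\hat\sigma_n]$ omits $\hat\sigma_{n-1}$ or $\hat\sigma_n$, and $\sigma_{n-2}\subset Y$. If this facet is interior, letting $\sigma_{n-2}$ and the omitted simplex vary gives a closed gallery of length six or four. Its other facets are free, because $\sigma_n$ has only one $(n-2)$-face in $Y$. It thus provides a detour.

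\emph{The case $k=1$.} Give $Z'$ the colour $0$ and $Z$ the colour $1$. The vertices left to colour are the barycenters of the simplices of $L=\Sd^{m-1}(\Delta_n)$ not contained in $Y$. Give the colour $0$ to the $n$-simplices and the free $(n-1)$-simplices of $L$, and the colour $1$ to the others.

By (\ref{Eqn_Free}), the colour $0$ forms a single cluster. The vertices of $L$ outside $Y$ have colour $1$, and by (\ref{Eqn_Free}) they are connected through edges of $L$ of colour $1$. Every simplex of $L$ not in $Y$ contains such a vertex. Every simplex $\rho$ of $L$ in $Y$ is a face of some $\rho*w$ with $w\notin Y$, which has colour $1$. So the colour $1$ also forms a single cluster. By (\ref{Eqn_MV}), $V_\epsilon$ is connected and carries a cycle homologous to $Z'$ in $U_0$. Since $Z$ avoids $U_0$, it is linked.

\emph{The case $k\geq2$.} All simplices are now fine. As $\dim Z\geq k-1$, there is a non-zero $(k-1)$-coboundary on $Z$. Let $\epsilon_0$ be equal to it on $Z$, to the given cochain on $F$, and to zero elsewhere. Choose a top-dimensional simplex $\rho$ of $Z$ with a face $\tau$ such that $\epsilon_0(\tau)=1$. Every vertex $w$ of the link of $\rho$ lies outside $Y$, so that $\tau*w$ is active. Hence the boundary $z$ of the block dual to $\rho$ lies in $V_{\epsilon_0}$. It is a $p$-sphere which links $Z$ once, and $Z$ avoids $V_{\epsilon_0}$.

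Let $\sigma$ be an $n$-simplex containing $\kappa$, and let $\sigma'$ be one containing $\kappa'$ or $\rho$, according to the extension sought. Consider the graph of $(k-1)$-simplices with at least two vertices outside $Y$, two of them being adjacent if they lie in a common simplex. It is connected by (\ref{Eqn_Free}). Take a shortest path $\tau_1,\ldots,\tau_r$ in it from a face of $\sigma$ to a face of $\sigma'$. Let $\zeta$ be the indicator cochain of this path and set $\epsilon=\epsilon_0+\zeta$.

The supports of $\delta\epsilon_0$ and $\delta\zeta$ are disjoint, since their simplices have respectively at most one and at least two vertices outside $Y$. Thus $V_\epsilon=V_{\epsilon_0}\cup V_\zeta$, and $Z$ avoids $V_\epsilon$. A simplex of dimension at least $k+1$ containing $\tau_i$ contains at most one other $\tau_j$, by minimality of the path. It has at least two $k$-faces containing $\tau_i$, and at most one of these contains $\tau_j$. It is therefore active for $\zeta$. This applies to all $(n-1)$-simplices and $n$-simplices containing $\tau_i$, whose barycenters hence lie in one component. Consecutive terms of the path lie in a common $n$-simplex, so that $V_\zeta$ joins $\hat\sigma$ to $\hat\sigma'$. Hence $V_\epsilon$ joins $\hat\kappa$ to $\hat\kappa'$, respectively to $z$.
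\end{proof}

Let $H$ be an $(n-2)$-cell of height $m\geq m_0$ in a union $U$ of $n$-cells of height $m$. We call $H$ \emph{saturated} in $U$ if every extension of $\epsilon_{|H}$ to an $n$-cell occurs on one of the $n$-cells of $U$ containing $H$. By Proposition~\ref{Prop_Ext}, if $V_\epsilon\cap H$ is then non-empty, it lies in a single component of $V_\epsilon\cap U$. This component is linked when $U$ is a cell.

\begin{lem}\label{Lem_Sat}
Fix $m$. If the link of $H$ in $U$ is a path of $2^t$ edges, then conditionally on any value of $\epsilon_{|H}$, the probability that $H$ is saturated tends to one as $t\to+\infty$.
\end{lem}

\begin{proof}
Alternate edges of the path give $2^{t-1}$ cells which meet pairwise only along $H$. The restrictions of $\epsilon$ to them are conditionally independent, and each of the finitely many extensions has positive probability.
\end{proof}

\subsection{Dimensions greater than three}\label{Sect_High}
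We now join neighbouring cells of codimension two. Constants in the notation $O(\eta)$ depend only on $n$.

\begin{lem}\label{Lem_Slab}
Let $k=n-2$, let $G$ be a $(k-1)$-simplex and let $A,B$ be corners of $\Delta_2$. For every $\eta>0$, there are $m\geq m_0$ and $t$ such that the following holds for all $u\geq t$. For a random cochain on $\Sd^m(G*\Sd^u(\Delta_2))$, with probability $1-O(\eta)$, the sets $V_\epsilon\cap(G*A)$ and $V_\epsilon\cap(G*B)$ are non-empty and lie in one component.
\end{lem}

\begin{proof}
Let $\tau$ be a fine $(k-1)$-simplex of $G$. Colour a vertex $w$ of its link black if $\tau*w$ is active. A black path in the link then gives a path in $V_\epsilon$. We have
$$\delta\epsilon(\tau*w)=\epsilon(\tau)+\sum_{\tau'\textup{ facet of }\tau}\epsilon(\tau'*w).$$
Given $\epsilon_{|G}$, these colours are independent and identically distributed. Since $k\geq2$, the facets $\tau'$ are non-empty, so that disjoint simplices $\tau$ give independent colourings. For at least one of the two values of $\epsilon(\tau)$, black has probability at least $1/2$. We call $\tau$ \emph{favourable} if $\epsilon(\tau)$ takes such a value.

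Choose $M$ with $(1-c_0)^M\leq\eta$. Choose $m\geq m_0$ so large that, with probability at least $1-\eta$, $G$ contains $M$ disjoint favourable simplices, and condition on such an $\epsilon_{|G}$. Finally choose $t$ such that Theorem~\ref{Thm_Planar} holds with $h=m+t$ and the probability in Lemma~\ref{Lem_Sat} is at least $1-\eta$.

Call a triangle $\theta$ of $\Sd^{u-t}(\Delta_2)$ good if, for its three corners $w$, the sets $V_\epsilon\cap(G*w)$ are non-empty and lie in one component of $V_\epsilon\cap(G*\theta)$. By (S2), the link of $\tau$ in $G*\theta$ is a copy of $\Sd^{m+t}(\theta)$. Two given cells $G*w$ are thus joined in $V_\epsilon\cap(G*\theta)$ with probability at least $1-(1-c_0)^M$. Each is saturated in $G*\theta$ with probability at least $1-\eta$. So $\theta$ is good with probability at least $1-5\eta$. The states inside disjoint triangles are conditionally independent, and Lemma~\ref{Lem_Gallery} with $j=2$ gives a good gallery from $A$ to $B$ with probability $1-O(\eta)$.
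\end{proof}

\begin{prop}\label{Prop_Join}
For every $\eta>0$, there is $m_1\geq m_0$ with the following property. Let $H,H'$ be $(n-2)$-cells of height $m_1$ with a common facet $G$, contained in the $(n-2)$-skeleton of an $n$-cell $\Sigma$. With probability $1-O(\eta)$, $V_\epsilon$ joins $H$ to $H'$ within the $n$-cells of height $m_1$ of $\Sigma$ which contain $G$.
\end{prop}

\begin{proof}
If $k\leq n-3$, the number of disjoint fine $k$-simplices in $G$ tends to infinity with $m_1$. So $V_\epsilon$ meets $G$ with probability tending to one.

Let $k=n-2$ and $m_1=m+t$, with $m,t$ given by Lemma~\ref{Lem_Slab}. There are a $(k-1)$-cell $G_1\supset G$ and vertices $A,A'$ of its link $\Lambda$ in $\Sigma$, at distance at most two in $\Lambda$, such that $H\subset G_1*A$ and $H'\subset G_1*A'$. Indeed, if $H$ and $H'$ lie in distinct $(n-2)$-faces of $\Sigma$, take for $G_1$ the intersection of these faces. Otherwise, let $F_0$ be the smallest $(n-2)$-cell containing both, and let $G_1$ be the common facet of the two $(n-2)$-simplices of $\Sd(F_0)$ which contain them. Then $A$ and $A'$ are adjacent in $\Lambda$ to the barycenter of any $n$-cell of $\Sigma$ having $F_0$ as a face.

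Let $G'\subset G$ be a $(k-1)$-cell of height $m$. By (S2), its closed star at this height is $G'*\Sd^u(\Lambda)$ for some $u\geq t$, with $G'*A\subset H$ and $G'*A'\subset H'$. This star lies in that of $G$. Every edge of $\Lambda$ belongs to a triangle, and we apply Lemma~\ref{Lem_Slab} at most twice.
\end{proof}

\begin{thm}\label{Thm_High}
If $n\geq4$, $k\leq n-2$ and $1\leq p\leq\min(n-k,n-2)$, there is a giant component for every $\nu\in(0,1)$.
\end{thm}

\begin{proof}
Let $\eta>0$, let $m_1$ be given by Proposition~\ref{Prop_Join}, and let $\Sigma$ be an $n$-cell of height $a=m_1+T$. Call \emph{hubs} the $(n-2)$-cells of height $m_1$ in its $(n-2)$-skeleton. By (S2), the link of a hub is a path of $2^T$ edges. A hub shares a facet with at least one and at most $2(n-1)$ other hubs. Call it good if it is saturated in $\Sigma$ and joined to each of them as in Proposition~\ref{Prop_Join}. For $T$ large, this has probability $1-O(\eta)$ by Lemma~\ref{Lem_Sat}.

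The state of a hub depends only on the $n$-cells of height $m_1$ which meet it. Disjoint cells of height at least $m_1+2$ are at distance at least four in the graph of edges of height $m_1$, so that the states of their hubs are independent. Since $n-2\geq2$, Lemma~\ref{Lem_Gallery} applies in each $(n-2)$-face of $\Sigma$. Two such faces with a common facet contain neighbouring hubs. Hence any two hubs are joined by a sequence of neighbouring good hubs with probability $1-O(\eta)$.

Fixing one of the two hubs and applying Markov's inequality, we find that the following event has probability $1-O(\eta)$: some linked component $C_\Sigma$ of $V_\epsilon\cap\Sigma$ satisfies $\emptyset\neq V_\epsilon\cap H\subset C_\Sigma$ for more than half of the hubs $H$ of each $(n-2)$-face. Let $\mathcal G$ be this event. If it holds in two cells with a common facet, their components $C_\Sigma$ meet in a hub. The cycles carried by linked components are independent, so that Proposition~\ref{Prop_Crit} applies when $\eta$ is small.
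\end{proof}

\subsection{Surfaces in dimension three}
Here $(n,k,p)=(3,1,1)$ and $\nu=1/2$. The faces of codimension two are edges, in which Lemma~\ref{Lem_Gallery} is not available. We use instead an embedded diamond graph, as done in the plane in \cite{LS}.

\begin{lem}\label{Lem_Diamond}
Let $\Theta$ be a tetrahedron of height greater than $g\geq1$. With probability at least $36^{-g}$, two given vertices of $\Sd^g(\Theta)$ are joined by a path whose inner vertices lie in $\mathring\Theta$ and have a given colour.
\end{lem}

\begin{proof}
Let $y_h$ be this probability for two corners of a tetrahedron of height $h$. A corner and the barycenter belong to six tetrahedra of the first subdivision, and the twelve tetrahedra obtained from the two corners have disjoint interiors. Thus $y_1=1/2$ and $y_{h+1}\geq\frac12(1-(1-y_h)^6)^2$. By induction, $y_h\geq1/3$.

For a vertex $x$ of $\Sd^g(\Theta)$, choose tetrahedra $\Theta=\Theta_0\supset\dots\supset\Theta_g\ni x$, with $\Theta_i$ of depth $i$. Consecutive terms of $x,\hat\Theta_{g-1},\ldots,\hat\Theta_0$ are corners of a common tetrahedron of depth at most $g$. By the Harris inequality, $\hat\Theta_0$ has the given colour and is suitably joined to $x$ with probability at least $6^{-g}$. We do the same for the second vertex.
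\end{proof}

\begin{thm}\label{Thm_Three}
For $(n,k,p)=(3,1,1)$ and $\nu$ close to $1/2$, there is a giant component.
\end{thm}

\begin{proof}
Let $\Sigma$ be a tetrahedron of height $a$. We will choose integers $J$, $D$ and $a$ large, in this order. Set $g_j=\lceil\sqrt j\,\rceil$. For every edge $I$ of depth $j\in[J,J+D]$ contained in an edge of $\Sigma$, let $P(I)$ be the set of vertices of $\Sd^{g_j}(I)$. All these points are called \emph{marked}, and the edges $I$ of depth $J$ are called \emph{segments}. We call $\Sigma$ \emph{sound} if each of its edges has marked points of both colours, and the marked points of each colour lie in one cluster of $\Sigma$. We claim that this can be given probability arbitrarily close to one.

An edge $I$ of depth $j$ belongs to $2^j$ tetrahedra with disjoint interiors. Require, for every $I$, that the points of $P(I)$ of equal colour be in one cluster, and that both colours occur among the points of $P(I)$ in each half of $I$. By Lemma~\ref{Lem_Diamond}, this fails with probability at most
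$$\sum_{j\geq J}6\cdot2^j\Big(4^{g_j+1}(1-36^{-g_j})^{2^j}+2\cdot2^{-2^{g_j-1}}\Big),$$
which tends to zero as $J\to+\infty$, uniformly in $D$. If $I'$ is a half of $I$ of depth at most $J+D$, then $P(I)\cap I'\subset P(I')$. Our requirement thus puts all marked points of one colour on one segment in a single cluster.

Now let two segments share an endpoint $v$. They correspond to two vertices of the triangulated disc $\Lambda=\Lk(v,\Sd^J(\Sigma))$. The links of $v$ in $\Sd^{J+i}(\Sigma)$, $1\leq i\leq D$, are disjoint. By (S2), each of them, with its fine triangulation, is a copy of $\Sd^{a-J}(\Lambda)$ in which these two vertices are marked points of the two segments. Choose $a$ such that Theorem~\ref{Thm_Planar} holds with $h=a-J$. By the Harris inequality, each link contains a path of a given colour between the two points, with probability bounded below in terms of $J$ only. For $D$ large, all pairs of adjacent segments are thus joined in both colours with probability close to one. This proves the claim.

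Fix $s$ such that $\Sd^s(\Delta_3)$ contains two closed galleries with disjoint supports in its interior, whose core curves have linking number one. Let $\mathcal G$ be the event that, in a cell of height $a+s$, all tetrahedra of height $a$ are sound. We can arrange that $\mu_{1/2}(\mathcal G)>1-1/\Gamma_3$. In a gallery-connected family of $M$ good cells, the marked points lie in two clusters $X_0$ and $X_1$, of colours $0$ and $1$. In each cell, we follow one of the two galleries in $X_0$ and the other in $X_1$, passing through marked points of the common faces. This gives $M$ pairs of cycles whose linking matrix is the identity.

For a component $C$ of $V_\epsilon$, the edges meeting $C$ form a cocycle $\omega_C$, and $\sum_C\omega_C=\delta\epsilon$. Some $\omega_C$ is therefore non-zero on a path from $X_0$ to $X_1$. Write $\omega_C=\delta\epsilon'$, so that $C=V_{\epsilon'}$, with $\epsilon'=0$ on $X_0$ and $\epsilon'=1$ on $X_1$. The $M$ cycles of $X_0$ are independent in the homology of the set $U_0$ of $\epsilon'$, because $X_1$ avoids this set. By (\ref{Eqn_MV}), $b_1(C)\geq M$, and Proposition~\ref{Prop_Crit} applies.
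\end{proof}

\subsection{Curves}
When $k=n-1$, $V_\epsilon$ is a graph. For $\nu=1/2$ we compare it with bond percolation, as done for uniform even subgraphs in \cite{HKK}. The following lemma is the sprinkling argument of \cite{AKS}.

\begin{lem}\label{Lem_Cube}
There is $c>0$ such that for $r$ large, with probability at least $1-\exp(-c2^r)$, bond percolation of parameter $1/2$ on the cube $\{0,1\}^r$ has a component with at least $0.9\cdot2^r$ vertices.
\end{lem}

\begin{proof}
This percolation dominates the union of two independent rounds of parameter $1/4$. Cut the cube into subcubes of a fixed large dimension. By Hoeffding's inequality, with probability $1-\exp(-c'2^r)$ all but $2^r/100$ vertices have degree at least $100$ in the first round, which then has at most $2^r/50$ components. If the conclusion fails, these can be grouped into two parts, each with at least $2^r/10$ vertices, joined by no edge of the second round. By the edge-isoperimetric inequality, the cube has at least $2^r/10$ edges between the parts. This has probability at most $2^{2^r/50}(3/4)^{2^r/10}$, which is exponentially small in $2^r$.
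\end{proof}

\begin{thm}\label{Thm_Curves}
Let $k=n-1\geq2$ and $p=1$. There is a giant component for $\nu$ close to $0$ if $k$ is even, and for $\nu$ close to $1/2$ if $n$ is large enough.
\end{thm}

\begin{proof}
Take $a=1$. Let $\mathcal G$ be the event that some component of $V_\epsilon$ contains a cycle and, for every facet $f$ of $\Delta_n$, more than half of the points of $V_\epsilon\cap f$. Such components meet in adjacent cells, and disjoint cycles of a graph are independent. By Proposition~\ref{Prop_Crit}, it suffices to check that $\mu_\nu(\mathcal G)>1-1/\Gamma_n$. If $k$ is even and $\nu=0$, every $k$-simplex is active, so that $\mu_0(\mathcal G)=1$.

Let $\nu=1/2$. The dual graph of $\Sd(\Delta_n)$ is the Cayley graph of the permutations of $\{0,\ldots,n\}$ for the generators $s_i=(i,i+1)$. Its edges are the simplices $\hat\Delta_n*\tau$, with $\tau$ an $(n-2)$-simplex of the boundary. As $\epsilon(\tau)$ affects only this edge, the edges are active independently with probability $1/2$.

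The generators $s_i$ with $i$ even and $i\leq n-2$ commute. They split the graph into cubes of dimension $r=\lfloor n/2\rfloor$, and the simplices of one cube all rest on the same facet of $\Delta_n$. We apply Lemma~\ref{Lem_Cube} to every cube. Any other generator commutes with all but at most two of these, so that adjacent cubes are joined by at least $2^r/4$ disjoint edges. At least $2^r/20$ of them join the two large components, and we require two of those to be active. We obtain a component which has a cycle and contains nine tenths of the $n!$ simplices resting on each facet $f$.

Finally, the coboundary of $\Sd(f)$ is onto in top degree, so that $\#(V_\epsilon\cap f)$ is binomial with parameters $n!$ and $1/2$. We require it to be at least $n!/3$, and then $\mathcal G$ holds. Altogether, $1-\mu_{1/2}(\mathcal G)\leq(n+3)!\exp(-c2^r)$ for some absolute $c>0$. This is less than $1/\Gamma_n$ for large $n$, by the bound on $\Gamma_n$ in Lemma~\ref{Lem_Gallery}.
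\end{proof}

\section{Absence of percolation}
\subsection{Strings}
Let $(n,k)=(3,1)$ or $k=n-1\geq2$, and set $q=1-\nu$. A fine $(k-1)$-simplex is \emph{open} if $\epsilon$ equals $1$ on it. A \emph{string} is a sequence $\tau_0,\sigma_1,\tau_1,\ldots,\sigma_r,\tau_r$, where the $\tau_i$ are distinct open simplices and $\sigma_i$ is a fine $n$-simplex containing $\tau_{i-1}$ and $\tau_i$.

Let $L$ be a triangulated $n$-ball and let $\epsilon$ be defined on $\Sd^h(L)$. The \emph{carrier} of a term of a string is the smallest simplex of $L$ containing it. Consecutive carriers are nested. All carriers have dimension at least $n-2$, except for the vertices of $L$ when $k=1$.

A string is a \emph{bridge} at an $(n-1)$-simplex $f$ of $L$ if the carriers of its inner terms contain $f$, and there are vertices $v\in L$ and $w\in f$ such that the carrier of one end contains $v$ but not $w$, while the carrier of the other end contains $w$ but not $v$. An \emph{obstacle} of $L$ is a bridge or, when $k=1$, an open vertex of $L$.

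\begin{lem}\label{Lem_Obs}
If a string contains no obstacle, any two of its carriers are joined by at most six steps between nested carriers of the string.
\end{lem}

\begin{proof}
Cut the string at the terms whose carriers have dimension $n-2$. Each piece has at most one carrier of dimension $n-1$, because passing from one to another through an $n$-simplex of $L$ makes a bridge. Apart from the cuts, its carriers thus contain a common $(n-1)$-simplex $f$ and are within two steps of each other.

Suppose that a piece runs between cuts with distinct carriers $\alpha$ and $\alpha'$. If $f$ is not a carrier of the piece, the piece lies in one $n$-simplex and we may choose $f\supset\alpha$. If $\alpha\subset f$, the piece is a bridge, with $w\in\alpha\setminus\alpha'$ and $v\in\alpha'\setminus\alpha$. If $\alpha\not\subset f$, its part from $\alpha$ to the first term carried by $f$ is a bridge. Hence all cuts have the same carrier, and every carrier is within three steps of it.
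\end{proof}

Let $B$ be the union of two $n$-simplices along a facet $f$, and let $\beta_h$ be the probability of a bridge at $f$ for a cochain on $\Sd^h(B)$. It bounds the probability of a bridge at any given $(n-1)$-simplex of $L$.

\begin{lem}\label{Lem_Beta}
There is $c_2$ such that, for $q$ small enough, $\beta_h\leq c_2q$ for every $h$.
\end{lem}

\begin{proof}
A bridge contains an open simplex, so that the bound holds for $h\leq3$ with a suitable $c_2$. Consider a bridge of $B$, with vertices $v,w$, for a cochain on $\Sd^{h+4}(B)$.

We define $\phi$ on those vertices of $\Sd^i(B)$ whose carrier in $B$ contains $v$ or $w$. Set $\phi(v)=0$ and $\phi(w)=1$. Inductively, let $\phi(\hat\rho)$ be the mean of the largest and smallest values of $\phi$ on the vertices of $\rho$ where it is defined. By induction, its values at adjacent vertices of $\Sd^i(B)$ differ by at most $2^{-i}$. Moreover, $\phi$ equals $0$ when the carrier omits $w$ and $1$ when it omits $v$.

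Now take carriers in $L=\Sd^4(B)$. The function $\phi$ is defined at the barycenters of all the carriers of our bridge, and it goes from $0$ to $1$ by steps of at most $1/32$. The bridge therefore has two disjoint substrings along each of which $\phi$ varies by more than $6/32$. By Lemma~\ref{Lem_Obs}, each contains an obstacle of $L$. If $N$ is the number of simplices of $L$, the BK inequality gives
$$\beta_{h+4}\leq N^2(\beta_h+q)^2.$$
The result follows by induction as soon as $N^2(c_2+1)^2q\leq c_2$.
\end{proof}

\begin{prop}\label{Prop_Sub}
Let $\theta_d$ be the probability that a uniformly chosen $n$-simplex of $\Sd^d(\Delta_n)$ contains the first term of a string ending in $\partial\Delta_n$. For $q$ small enough, $\theta_d$ decays exponentially in $d$.
\end{prop}

\begin{proof}
By (S1), there are $s$ and an $n$-simplex $\Sigma^*$ of $L=\Sd^s(\Delta_n)$ none of whose faces is joined to a simplex of $\partial\Delta_n$ by at most eight steps between nested simplices. By Lemma~\ref{Lem_Beta}, for $q$ small and all $d$, a cochain on $\Sd^d(L)$ has an obstacle with probability at most $1/2$.

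A string from an $n$-simplex $\Sigma$ of $L$ to $\partial\Delta_n$ begins with a string of $\Sigma$ ending in $\partial\Sigma$. If $\Sigma=\Sigma^*$, the remainder, starting from the next open term, contains an obstacle by Lemma~\ref{Lem_Obs}. The BK inequality gives $\theta_{d+s}\leq\big(1-\frac12(n+1)!^{-s}\big)\theta_d$.
\end{proof}

\subsection{Proofs of Theorems~\ref{Thm_Main} and \ref{Thm_Rest}}
\begin{proof}[Proof of Theorem~\ref{Thm_Rest}.]
Take $K=\Delta_n$ and let $\Lambda_\epsilon$ be the union of the components of $V_\epsilon$ which meet $\partial\Delta_n$. Then $e_{p,\nu}-\tilde e_{p,\nu}$ is the limit of $\E\,b_p(\Lambda_\epsilon)/(n+1)!^d$.

The case $p=0$ is Theorem~1.3 of \cite{SW}. If $p=n-1>0$, then $k=1$ and $V_\epsilon$ is isotopic to the level set $1/2$ of the simplexwise affine extension of $\epsilon$, see \cite{SW2}. It is a manifold with boundary $V_\epsilon\cap\partial\Delta_n$, so that $b_{n-1}(\Lambda_\epsilon)=0$. This proves the first part.

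Every active $k$-simplex has an open facet. In the cases of the second part, a fine $n$-simplex which meets $\Lambda_\epsilon$ thus contains the first term of a string ending in $\partial\Delta_n$. Bounding $b_1$ by the number of edges, we get $\E\,b_1(\Lambda_\epsilon)=O(\theta_d(n+1)!^d)$, and Proposition~\ref{Prop_Sub} gives the equality for $\nu$ close to $1$. When $k$ is odd, adding the constant cochain $1$ preserves $V_\epsilon$ and exchanges $\nu$ with $1-\nu$.

The third part follows from Theorems~\ref{Thm_Three} and \ref{Thm_Curves} and Lemma~\ref{Lem_Strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}.]
The first condition implies the second by Theorem~\ref{Thm_High}, and the second implies the third by Lemma~\ref{Lem_Strict}. A triple which fails the first condition falls under the first or second part of Theorem~\ref{Thm_Rest}, so that it fails the third.
\end{proof}

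\end{document}
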